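\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\widehat{\mathbb{N}_0}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Haar measures vs. the size of the dual space of polynomial hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahler and Szwarc proved that the Haar weights of a symmetric polynomial hypergroup satisfy $h(n)\geq2$ for all $n\in\N$ if the dual space $\D$ is the whole interval $[-1,1]$. We replace this hypothesis by conditions on the measure of $\D$. First, one always has $h(n)\geq2/(1+\cos^2(\pi\omega(\D)/2))$, where $\omega$ is the arcsine distribution, and this is sharp for every positive value of $\omega(\D)$. Second, if $\D$ has positive Lebesgue measure, then $\liminf_{n\to\infty}h(n)>2$, with the Chebyshev polynomials of the first kind as the only exception. Third, there is an absolute constant $\delta>0$ such that $h(n)\geq2$ for all $n\geq2$ whenever the Lebesgue measure of $\D$ exceeds $2-\delta$. In the opposite direction, we construct for every $n$ an example with $h(n)<2$ whose dual space has Lebesgue measure greater than $1/3$.
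\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Basic setting and notation}

Given $(c_n)_{n\in\N}\subseteq(0,1)$, put $a_0:=1$ and $a_n:=1-c_n$, and define polynomials by $P_0(x)=1$, $P_1(x)=x$ and
\begin{equation}\label{eq:rec}
xP_n(x)=a_nP_{n+1}(x)+c_nP_{n-1}(x)\quad(n\in\N).
\end{equation}
They satisfy $P_n(1)=1$ and are orthogonal with respect to a symmetric probability measure $\mu$ on $[-1,1]$. We use standard facts on zeros and Gaussian quadrature from \cite{Ch78}. Our standing assumption is nonnegative linearization of products:
\begin{equation*}
P_m(x)P_n(x)=\sum_{k=|m-n|}^{m+n}g(m,n;k)P_k(x)\quad\text{with}\quad g(m,n;k)\geq0.
\end{equation*}
The probability vectors $g(m,n;\cdot)$ then define the convolution of a (symmetric) polynomial hypergroup on $\N_0$ in the sense of Lasser \cite{La83}. Its Haar function and its Hermitian dual space are
\begin{equation*}
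h(n):=\frac{1}{g(n,n;0)}=\frac{1}{\int P_n^2\dd\mu}\geq1,\qquad
\D:=\Big\{x\in\R:\max_{n\in\N_0}|P_n(x)|=1\Big\}.
\end{equation*}
One has $\{\pm1\}\cup\supp\mu\subseteq\D\subseteq[-1,1]$, and $\D=\supp\mu$ if $h$ grows subexponentially; see \cite[Section 1]{KS25} and the references there. We shall also use the numbers
\begin{equation}\label{eq:w}
w_n:=a_nh(n)=c_{n+1}h(n+1)=\prod_{k=1}^n\frac{a_k}{c_k}\quad(n\in\N_0),
\end{equation}
which satisfy $h(n)=w_{n-1}+w_n$ for $n\in\N$.

The orthonormal polynomials $p_n=\sqrt{h(n)}P_n$ obey $xp_n=\alpha_{n+1}p_{n+1}+\alpha_np_{n-1}$ with $\alpha_n=\sqrt{a_{n-1}c_n}$. Let $J$ be the Jacobi matrix with zero diagonal and $J(n-1,n)=J(n,n-1)=\alpha_n$. For every polynomial $q$ we have $q(J)(k,l)=\int qp_kp_l\dd\mu$. So the standing assumption says that all matrices $p_n(J)$ are nonnegative. Here and below, inequalities between vectors or matrices are meant entrywise.

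We write $e_k$ for the standard unit vectors, $T_n$ and $U_n$ for the Chebyshev polynomials of the first and second kind ($U_{-1}:=0$), $|E|$ for the Lebesgue measure of $E$, and
\begin{equation*}
\omega(E):=\frac1\pi\int_{E\cap(-1,1)}\frac{\mathrm{d}x}{\sqrt{1-x^2}}
\end{equation*}
for its arcsine measure. The hypergroup induced by $(T_n(x))_{n\in\N_0}$ has $\mu=\omega$ and $h(n)=2$ for all $n\in\N$.

\subsection{Motivation and outline of the paper}

Our starting point is \cite[Theorem 2.1]{KS25}.

\begin{theorem}[Kahler and Szwarc]\label{thm:KS}
If $\D=[-1,1]$, then $h(n)\geq2$ for every $n\in\N$.
\end{theorem}

Some hypothesis is needed. For every $t\in(0,1)$, rescaled Karlin--McGregor polynomials yield a hypergroup with
\begin{equation}\label{eq:KSexample}
\D=[-1,-t]\cup[t,1],\qquad h(1)=\frac{2}{1+t^2}<2;
\end{equation}
this is \cite[Section 3]{KS25} with $\epsilon=(1-t^2)/(1+t^2)$. Kahler and Szwarc asked whether one always has $h(n)\geq2$ for $n\geq2$, and whether one always has $\liminf_{n\to\infty}h(n)\geq2$. Kahler and Obermaier \cite[Theorem 2.4]{KO26} recently answered the first question negatively. In their examples $h(2)$ takes any value in $(1,2)$, and $h(2)<2$ can occur together with $0\in\D$. On the positive side, Theorem~\ref{thm:KS} and its corollaries in \cite{KS25} give no information once $\D$ has a gap, however small. We know of no earlier criterion in terms of $\D$ which allows gaps and applies to indices $n\geq2$.

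We show that it is enough to know the measure of $\D$. In Section~\ref{sec:sharp} we prove that, without any hypothesis on $\D$,
\begin{equation*}
h(n)\geq\frac{2}{1+\cos^2\big(\frac\pi2\omega(\D)\big)}\quad(n\in\N)
\end{equation*}
(Theorem~\ref{thm:sharp}). This contains Theorem~\ref{thm:KS}, and all examples \eqref{eq:KSexample} give equality. In Section~\ref{sec:positive} we answer the second question affirmatively for all dual spaces of positive measure, in the stronger form
\begin{equation*}
|\D|>0\quad\Longrightarrow\quad\liminf_{n\to\infty}h(n)>2\ \text{ or }\ (P_n(x))_{n\in\N_0}=(T_n(x))_{n\in\N_0}
\end{equation*}
(Theorem~\ref{thm:positive}). In Section~\ref{sec:threshold} we show that small gaps can push only the first weight below $2$: there is an absolute constant $\delta>0$ with
\begin{equation*}
|\D|>2-\delta\quad\Longrightarrow\quad h(n)\geq2\text{ for all }n\geq2
\end{equation*}
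(Theorem~\ref{thm:threshold}). The proof is by contradiction and gives no numerical value of $\delta$. Section~\ref{sec:examples} contains examples which limit possible improvements, and Section~\ref{sec:open} lists some remaining questions. One auxiliary lemma is proved in the appendix.

The proof of Theorem~\ref{thm:KS} in \cite{KS25} compares leading coefficients and does not need nonnegative linearization. Our arguments use the hypergroup structure in an essential way.

\section{A sharp lower bound for $h(n)$ and the role of the arcsine measure}\label{sec:sharp}

We begin with a pointwise estimate. For $n=1$, it contains the description of the gap around $0$ in \cite[Section 3]{KS25}.

\begin{proposition}\label{prp:point}
For all $x\in\D$ and $n,k\in\N$,
\begin{equation}\label{eq:point}
1+P_n^2(x)\geq\frac{2}{h(n)}+g(n,n;k)(1+P_k(x))\geq\frac2{h(n)}.
\end{equation}
\end{proposition}

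\begin{proof}
In $1+P_n^2(x)=\sum_jg(n,n;j)(1+P_j(x))$, all terms are nonnegative, and the term with $j=0$ equals $2/h(n)$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $n\in\N$. Each of the following conditions implies $h(n)\geq2$:
\begin{enumerate}[(i)]
\item $\D$ contains a zero of $P_n$ (for instance, $n$ is odd and $0\in\D$);
\item $\D$ has at most $n$ connected components;
\item $\D$ contains $[-1/\sqrt2,1/\sqrt2]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is clear from \eqref{eq:point}. The zeros of $P_n$ cut $\R$ into $n+1$ open intervals, each of which meets $\supp\mu$; so (ii) implies (i). Under (iii), case (i) gives $1/c_1=h(1)\geq2$. Hence $\D$ contains the closed interval between the zeros $\pm\sqrt{c_1}$ of $P_2$, and by interlacing this interval contains a zero of $P_n$.
\end{proof}

To bring in the measure of $\D$, we need an extremal property of $T_n$. Let $\sigma$ be normalized arc length on the unit circle. If $b$ is a finite Blaschke product with $b(0)=0$, then $\int b^l\dd\sigma=0$ for all $l\in\N$, so $b$ preserves $\sigma$. This is the classical lemma of L\"owner; the use we make of it is the periodic form of Boole's identity.

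\begin{lemma}\label{lma:extremal}
Let $P$ be a real polynomial of degree $n\in\N$ with $n$ simple zeros in $(-1,1)$, and let $t\in(0,1]$. Then
\begin{equation*}
\omega(\{x:t\leq|P(x)|\leq1\})\leq\frac2\pi\arccos t.
\end{equation*}
\end{lemma}

\begin{proof}
The trigonometric polynomial $f(\theta):=P(\cos\theta)$ has $2n$ simple zeros $\theta_j\in[0,2\pi)$, so
\begin{equation*}
v(\theta):=\frac{f'(\theta)}{nf(\theta)}=\frac1{2n}\sum_{j=1}^{2n}\cot\frac{\theta-\theta_j}2.
\end{equation*}
The function $F(z):=\frac1{2n}\sum_j(e^{i\theta_j}+z)/(e^{i\theta_j}-z)$ has positive real part in the unit disc and satisfies $F(0)=1$ and $F(e^{i\theta})=iv(\theta)$. Hence $b:=(F-1)/(F+1)$ is a finite Blaschke product with $b(0)=0$, and $v=\cot(\frac12\arg b)$. By L\"owner's lemma, $\arctan|v|$ is uniformly distributed on $[0,\pi/2]$.

Let $S:=\{\theta\in[0,2\pi):t\leq|f(\theta)|\leq1\}$ and $s:=|S|/4$. Among all sets of measure $4s$, the integral of $|v|$ is smallest over $\{|v|\leq\tan s\}$. Thus
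\begin{equation*}
\int_S|v|\dd\theta\geq4\int_0^s\tan\psi\dd\psi=4\log\frac1{\cos s}.
\end{equation*}
On the other hand, the zeros of $ff'$ cut the circle into at most $4n$ arcs on which $\log|f|$ is monotone. Each arc contributes at most $\frac1n\log\frac1t$ to $\int_S|v|\dd\theta$. Therefore $\cos s\geq t$. The arcsine measure to be estimated equals $|S|/(2\pi)=2s/\pi$, so the assertion follows.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all $n\in\N$,
\begin{equation}\label{eq:sharp}
h(n)\geq\frac{2}{1+\cos^2\big(\frac\pi2\omega(\D)\big)}.
\end{equation}
For every prescribed value of $\omega(\D)$ in $(0,1]$, there is a polynomial hypergroup for which equality holds with $n=1$.
\end{theorem}

\begin{proof}
Let $t:=\min_{\D}|P_n|$. Since $t\leq|P_n|\leq1$ on $\D$, Lemma~\ref{lma:extremal} yields
\begin{equation}\label{eq:min}
\min_{x\in\D}|P_n(x)|\leq\cos\Big(\frac\pi2\omega(\D)\Big)
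\end{equation}
(for $t=0$ this is trivial). Now \eqref{eq:sharp} follows from \eqref{eq:point}. The examples \eqref{eq:KSexample} have $\omega(\D)=\frac2\pi\arccos t$ and give equality. For $\omega(\D)=1$, take $(T_n(x))_{n\in\N_0}$.
\end{proof}

\section{Dual spaces of positive measure and a characterization of the Chebyshev polynomials}\label{sec:positive}

If $\omega(\D)<1$, the bound \eqref{eq:min} does not tend to $0$. Along indices where $h$ stays bounded, it can be improved as follows.

\begin{lemma}\label{lma:small}
Let $h$ be bounded on an infinite set $\Lambda\subseteq\N$, and let $F\subseteq\D$ be measurable with $|F|>0$. Then $\inf_F|P_n|\to0$ as $n\to\infty$ in $\Lambda$.
\end{lemma}

\begin{proof}
We first show that the distance from any $x\in\D$ to the zeros $x_1,\ldots,x_n$ of $p_n$ tends to $0$ along $\Lambda$. With the Christoffel numbers $\lambda_i$, we have $1/p_n'(x_i)=\alpha_n\lambda_ip_{n-1}(x_i)$. So $\sum_i1/|p_n'(x_i)|\leq1$ by the Cauchy--Schwarz inequality. Moreover, partial fractions and Gaussian quadrature give
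\begin{equation*}
\frac1{p_n(x)}=\sum_{i=1}^n\frac1{p_n'(x_i)}\Big(\frac1{x-x_i}-q(x_i)\Big)\qquad(\deg q\leq n-2).
\end{equation*}
Suppose that the distance is at least $d>0$ for infinitely many $n\in\Lambda$. Approximating $y\mapsto1/(x-y)$ by polynomials uniformly on $\{y\in[-1,1]:|y-x|\geq d\}$, we get $1/p_n(x)\to0$ along these $n$. This contradicts $p_n^2(x)\leq h(n)$.

Now assume that $t\leq|P_n|\leq1$ on $F$ for some $t\in(0,1]$ and infinitely many $n\in\Lambda$. For such an $n$, map the interval between two consecutive zeros affinely onto $(-1,1)$. In the new variable $y$, we have $|P_n|=(1-y^2)L(y)$ with $\log L$ concave. The image of $F$ cannot meet all three intervals
\begin{equation*}
(-1,-1+t/3),\qquad(-1/2,1/2),\qquad(1-t/3,1).
\end{equation*}
Otherwise $L>3/2$ at the two outer points, hence also between them, and $|P_n|>9/8$ at the middle point. So $F$ fills at most the fraction $1-t/6$ of any interval between two zeros of $P_n$. Letting $n\to\infty$ and using the first paragraph, we obtain $|F\cap[u,v]|\leq(1-t/6)(v-u)$ for all $u<v$ in $F$. This contradicts Lebesgue's density theorem.
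\end{proof}

We shall use two known results on bounded Jacobi matrices:
\begin{itemize}
\item the measures $\pi^{-1}(p_n^2(x)+\alpha_{n+1}^2p_{n+1}^2(x))^{-1}\dd x$ on $\R$ converge weakly to $\mu$ (Carmona's formula, see \cite[Theorem 2.1]{Si06});
\item if $\liminf_{n\to\infty}\alpha_n=0$, then $\mu$ is singular (Dombrowski \cite{Do78}).
\end{itemize}
We also borrow the device of right limits from spectral theory, cf.\ \cite{LS99}.

\begin{theorem}\label{thm:positive}
Let $|\D|>0$. Then either $(P_n(x))_{n\in\N_0}=(T_n(x))_{n\in\N_0}$ or
\begin{equation*}
\liminf_{n\to\infty}h(n)>2.
\end{equation*}
In particular, $h(n)\geq2$ for all but finitely many $n$.
\end{theorem}

\begin{proof}
Suppose that $h(n)\to h_\infty\leq2$ along an infinite set $\Lambda$. All limits below are taken along $\Lambda$.

\emph{Step 1: the measures $p_n^2\dd\mu$.} Fix $k\in\N$. Since $1+P_k$ has finitely many zeros, there are $c>0$ and $F\subseteq\D$ with $|F|>0$ and $1+P_k\geq c$ on $F$. By \eqref{eq:point} and Lemma~\ref{lma:small},
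\begin{equation*}
\frac2{h(n)}+c\,g(n,n;k)\leq1+o(1).
\end{equation*}
Hence $h_\infty=2$ and $\int p_kp_n^2\dd\mu=h(n)g(n,n;k)/\sqrt{h(k)}\to0$. Consequently,
\begin{equation}\label{eq:weak}
\int qp_n^2\dd\mu\to\int q\dd\mu\quad\text{for every polynomial }q.
\end{equation}

\emph{Step 2: a right limit.} On $\D$ we have
\begin{equation*}
p_n^2+\alpha_{n+1}^2p_{n+1}^2=h(n)(P_n^2+a_n^2P_{n+1}^2)\leq2h(n).
\end{equation*}
By Carmona's formula, $4\pi\mu$ dominates Lebesgue measure on $\D$. So $\mu$ is not singular, and $\inf_k\alpha_k>0$. After thinning out $\Lambda$, we may assume that $\alpha_{n+j}\to\widetilde\alpha_j>0$ for every $j\in\Z$. Let $\widetilde J$ be the Jacobi matrix on $\Z$ with zero diagonal and $\widetilde J(j-1,j)=\widetilde\alpha_j$. Then $q(J)(n+i,n+j)\to q(\widetilde J)(i,j)$ for every polynomial $q$. In particular, $p_k(\widetilde J)\geq0$ for all $k$.

\emph{Step 3: the vectors $f_k:=p_k(\widetilde J)e_0$.} They are nonnegative, and by \eqref{eq:weak} they are orthonormal. So their supports are pairwise disjoint. Since $f_k$ vanishes outside $[-k,k]$ and $f_k(\pm k)>0$, the support of $f_k$ is exactly $\{\pm k\}$. For $k\geq2$, evaluate the recurrence for $\widetilde Jf_{k-1}$ at $k$ and the one for $\widetilde Jf_k$ at $k-1$:
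\begin{equation*}
\widetilde\alpha_kf_{k-1}(k-1)=\alpha_kf_k(k),\qquad\widetilde\alpha_kf_k(k)=\alpha_kf_{k-1}(k-1).
\end{equation*}
Together with $\|f_1\|_2=1$, this shows
\begin{equation}\label{eq:first}
\widetilde\alpha_k=\alpha_k\quad(k\geq2),\qquad\widetilde\alpha_0^2+\widetilde\alpha_1^2=\alpha_1^2.
\end{equation}

\emph{Step 4: the vectors $v_k:=p_k(\widetilde J)e_{-1}$.} From $\widetilde\alpha_0e_{-1}\leq\widetilde Je_0$ we get $0\leq\widetilde\alpha_0v_k\leq\widetilde Jf_k$. Moreover, $v_k(k-1)>0$ and $v_k(j)=0$ for $j\geq k$. So for $k\geq1$, the only point of $\N_0$ in the support of $v_k$ is $k-1$. For $k\geq3$, evaluate the recurrence for $\widetilde Jv_{k-1}$ at $k-1$ and the one for $\widetilde Jv_k$ at $k-2$:
\begin{equation*}
\widetilde\alpha_{k-1}v_{k-1}(k-2)=\alpha_kv_k(k-1),\qquad\widetilde\alpha_{k-1}v_k(k-1)=\alpha_kv_{k-1}(k-2).
\end{equation*}
Thus $\alpha_k=\widetilde\alpha_{k-1}$, which equals $\alpha_{k-1}$ by \eqref{eq:first}.

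We have shown that $\alpha_k=\alpha_2$ for all $k\geq2$. Hence all $\widetilde\alpha_j$ equal $\alpha_2$, and \eqref{eq:first} gives $\alpha_1^2=2\alpha_2^2$. This means that $p_k(x)=\sqrt2\,T_k(x/(2\alpha_2))$ for $k\in\N$, and $2\alpha_2\leq1$ because $\supp\mu\subseteq[-1,1]$. Since $h(n)=2T_n^2(1/(2\alpha_2))$ is bounded on $\Lambda$, we must have $2\alpha_2=1$.
\end{proof}

\begin{remark}
The constant $2$ in Theorem~\ref{thm:positive} cannot be increased. The Grinspun polynomials, given by $c_n=1/2$ for $n\geq2$, induce a hypergroup with $\D=[-1,1]$ for every $c_1<1/2$, and $h(n)=2(1-c_1)/c_1$ for $n\geq2$ \cite[Section 2]{KS25}.
\end{remark}

\section{Dual spaces of almost full measure and a sufficient criterion for $h(n)\geq2\;(n\geq2)$}\label{sec:threshold}

By \eqref{eq:KSexample}, an arbitrarily small gap in $\D$ is compatible with $h(1)<2$. We now show that no other index behaves in this way, uniformly in the index. For given $n$, put
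\begin{equation*}
G(y,z):=g(n,y;z),\qquad W(y,z):=h(y)G(y,z)=h(y)h(z)\int P_nP_yP_z\dd\mu
\end{equation*}
for $y,z\in\N_0$. The matrix $G$ is stochastic, and $W$ is symmetric with row sums $h(y)$. We have $W(0,n)=1$ and $W(0,z)=0$ for $z\neq n$. Computing the coefficient of $P_y$ in $P_n^2P_y$ in two ways, we find
\begin{equation}\label{eq:return}
\sum_zG(y,z)G(z,y)=\sum_kg(n,n;k)g(k,y;y)\geq\frac1{h(n)}.
\end{equation}
The first lemma turns $h(n)<2$ into a combinatorial property.

\begin{lemma}\label{lma:matching}
If $h(n)<2$, then there is an involution $\phi$ of $\N_0$ such that $G(y,\phi(y))>1/2$ for all $y$. Consequently, $\phi(0)=n$, and $G(y,z)<1/2$ whenever $z\neq\phi(y)$.
\end{lemma}

\begin{proof}
Let $\kappa:=1/h(n)>1/2$. By \eqref{eq:return}, for each $y$ we can choose $\phi(y)$ with $G(\phi(y),y)\geq\kappa$. Since $G$ is stochastic, $\phi$ is injective. Suppose that $\phi^2(y)\neq y$, and let $y_j:=\phi^j(y)$. By injectivity, $y_{j+2}\neq y_j$ for all $j$. Hence
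\begin{equation*}
W(y_{j+1},y_{j+2})\leq(1-\kappa)h(y_{j+1})\leq\frac{1-\kappa}\kappa W(y_j,y_{j+1}),
\end{equation*}
and $W(y_j,y_{j+1})\to0$. But $W(y_j,y_{j+1})\geq\kappa h(y_{j+1})\geq\kappa$, a contradiction. So $\phi$ is an involution, and $G(y,\phi(y))=G(\phi^2(y),\phi(y))\geq\kappa$.
\end{proof}

In the next two lemmas we consider a \emph{sequence} of polynomial hypergroups with $\omega(\D)\to1$. All objects, including indices such as $m$ and $n$, may depend on the member of the sequence. We suppress this dependence, and all limits are taken along the sequence.

\begin{lemma}\label{lma:stable}
Let $m\geq1$ and $\limsup w_m\leq1$. Then $w_m\to1$, $c_m\to1/2$ and $c_1\to1/2$. If $m\geq2$, then also $c_2\to1/2$.
\end{lemma}

The proof is given in the appendix. Applied to subsequences, the lemma shows that $\liminf w_m\geq1$ for every choice of $m\geq0$ (recall that $w_0=1$). We call $m$ \emph{regular} if $m\geq1$ and $\limsup h(m)\leq2$.

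\begin{lemma}\label{lma:regular}
Suppose that some $n\geq2$ is regular. Then $1$ and $2$ are regular, and $W(n,2)\to0$. If $m$ is regular, then $h(m)\to2$, $c_m\to1/2$, $m+1$ is regular, and $m-1$ is regular provided that $m\geq2$.
\end{lemma}

\begin{proof}
Let $m$ be regular. Since $h(m)=w_{m-1}+w_m$, both summands tend to $1$; so $h(m)\to2$ and $c_m\to1/2$. Applying this and Lemma~\ref{lma:stable} to $n$, we get $c_1,c_2\to1/2$, so $1$ and $2$ are regular. It remains to consider $m\geq2$. Lemma~\ref{lma:stable} gives $c_{m-1}\to1/2$, so $h(m-1)=w_{m-1}/a_{m-1}\to2$. Since $a_1P_2(x)=x^2-c_1$, we have
\begin{equation}\label{eq:g2}
0\leq a_1g(2,m;m)=a_{m-1}c_m+a_mc_{m+1}-c_1.
\end{equation}
Hence $\liminf c_{m+1}\geq1/2$, and $m+1$ is regular by \eqref{eq:w}. But then $c_{m+1}\to1/2$, and \eqref{eq:g2} for $m=n$ shows that $W(n,2)=h(2)g(2,n;n)\to0$.
\end{proof}

A constant sequence of hypergroups yields the case of equality in Theorem~\ref{thm:KS} for $n\geq2$. For $n=1$ the analogous statement is false \cite[Section 2]{KS25}.

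\begin{corollary}
If $\D=[-1,1]$ and $h(n)=2$ for a single $n\geq2$, then $P_m=T_m$ for all $m\in\N_0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lma:regular}, every $m\in\N$ is regular, so $c_m=1/2$.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm:threshold}
There is an absolute constant $\delta>0$ with the following property: if $|\D|>2-\delta$, then $h(n)\geq2$ for all $n\geq2$.
\end{theorem}

The idea is to follow two neighboring chains of indices under translation by $n$. For the Chebyshev polynomials these would be $0,n,2n,\ldots$ and $1,n\pm1,2n\pm1,\ldots$. The involution $\phi$ pairs the elements of the two chains in opposite ways, and we show that this is incompatible with the commutativity of $J$ and $P_n(J)$.

\begin{proof}
Assume the contrary. Then there is a sequence of hypergroups with $|\D|\to2$, hence $\omega(\D)\to1$, and there are indices $n\geq2$ with $h(n)<2$. So Lemma~\ref{lma:matching} and Lemma~\ref{lma:regular} apply. We pass to subsequences finitely many times without mention; in particular, each relation between indices holds for all members of the sequence or for none. We write $y\sim z$ if $|y-z|=1$. We say that row $y$ is \emph{concentrated} on a set $Z$ if $\sum_{z\notin Z}W(y,z)\to0$.

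\emph{Step 1: two properties of $W$.} Multiplying $h(y)P_y$ or $h(z)P_z$ by $x$ and using \eqref{eq:rec} and \eqref{eq:w}, we obtain for $y,z\geq1$ the discrete wave equation (cf.\ Szwarc \cite{Sz92})
\begin{equation*}
a_{y-1}W(y-1,z)+c_{y+1}W(y+1,z)=a_{z-1}W(y,z-1)+c_{z+1}W(y,z+1).
\end{equation*}
For regular $y,z$, the four entries are bounded, and all coefficients except $a_0$ tend to $1/2$. The entry next to $a_0$ vanishes unless $\{y,z\}=\{1,n\}$. Hence
\begin{equation}\label{eq:wave}
\sum_{y'\sim y}W(y',z)-\sum_{z'\sim z}W(y,z')\to0\qquad(y,z\text{ regular},\ \{y,z\}\neq\{1,n\}).
\end{equation}
The second property is the following.
\begin{itemize}
\item[($*$)] If $y\neq n$ is regular and $W(y,z)\to1$, then there is $z'\neq z$ with $W(y,z')\to1$, and row $y$ is concentrated on $\{z,z'\}$.
\end{itemize}
Indeed, $W(y,0)=0$, and $h\geq2-o(1)$ uniformly on $\N$ by Theorem~\ref{thm:sharp}. So \eqref{eq:return} gives $\sum_jW(y,j)^2\geq2-o(1)$. The entries $W(y,j)$ with $j\neq z$ thus have sum $1+o(1)$ and sum of squares at least $1-o(1)$. Therefore the largest of them tends to $1$.

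\emph{Step 2: two chains.} We construct $s_0,\ldots,s_{61}$ and $t_0,\ldots,t_{61}$ with $s_0=0$, $s_1=n$ and $t_0=1$ such that, for $1\leq k\leq61$,
\begin{enumerate}[(a)]
\item $s_k\sim t_k$, both are regular, and neither equals $n$, except for $s_1$;
\item $W(s_{k-1},s_k)\to1$ and $W(t_{k-1},t_k)\to1$;
\item $\phi(s_{k-1})=s_k$ if and only if $k$ is odd, and $\phi(t_{k-1})=t_k$ if and only if $k$ is even;
\item $s_k\not\sim t_{k-2}$ and $t_k\not\sim s_{k-2}$ if $k\geq2$.
\end{enumerate}
Once (b) and (c) hold for $j$ and $j+1$, exactly one of $s_{j-1},s_{j+1}$ equals $\phi(s_j)$. So these two points are distinct, and row $s_j$ is concentrated on them. The same holds for $t_j$.

We have $W(1,n+1)=h(1)a_n\to1$ and $W(1,n-1)=h(1)c_n\to1$, and $\phi(1)$ is one of $n\pm1$. Let $t_1$ be the other one. This settles $k=1$.

Suppose that the construction is complete up to $k\geq1$. Rename the chains $u$ and $v$ in such a way that $\phi(v_k)=v_{k-1}$; so $v=s$ for odd $k$ and $v=t$ for even $k$. Put $u_{k+1}:=\phi(u_k)$. Then $u_{k+1}\neq u_{k-1}$, and $u_{k+1}\notin\{0,n\}$ because $u_k\notin\{0,n\}$. From
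\begin{equation*}
h(u_k)/2<W(u_k,u_{k+1})\leq h(u_k)-W(u_k,u_{k-1})
\end{equation*}
we get $W(u_k,u_{k+1})\to1$. Since $h(u_{k+1})<2W(u_k,u_{k+1})$, the index $u_{k+1}$ is regular. We may apply \eqref{eq:wave} to $(v_k,u_{k+1})$, because $v_k=n$ only for $k=1$, and then $u_2\neq u_0=1$. This gives
\begin{equation}\label{eq:mass}
W(v_k,u_{k+1}-1)+W(v_k,u_{k+1}+1)\geq1-o(1).
\end{equation}
To define $v_{k+1}$, we distinguish two cases.

Let $k=1$, so that $v_1=n$ and $u_2=t_2\geq2$. By \eqref{eq:mass} and $W(n,0)=1$, row $n$ is concentrated on $\{0,t_2-1,t_2+1\}$, and the left-hand side of \eqref{eq:mass} tends to $1$. Hence \eqref{eq:wave} at $(n,t_2+2)$ reads
\begin{equation*}
W(n,t_2+1)=W(n-1,t_2+2)+W(n+1,t_2+2)+o(1).
\end{equation*}
By ($*$) with $y=n\pm1$ and $z=1$, the right-hand side is within $o(1)$ of an integer. So $W(n,s_2)\to1$ for some $s_2\in\{t_2-1,t_2+1\}$. We have $s_2\neq0$, and $s_2\neq2$ because $W(n,2)\to0$. Together with $t_2\neq1$, this is (d).

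Let $k\geq2$. By ($*$), there is $v_{k+1}\neq v_{k-1}$ with $W(v_k,v_{k+1})\to1$, and $v_{k+1}\neq0$ because $v_k\neq n$. By (a) and $t_2\neq1$, we may apply \eqref{eq:wave} to $(v_{k-1},u_k)$ and to $(u_{k-1},v_k)$. Row $v_{k-1}$ is concentrated on $\{v_{k-2},v_k\}$, and of these two points only $v_k$ is adjacent to $u_k$. Therefore
\begin{equation*}
\sum_{y\sim v_{k-1}}W(y,u_k)\to1.
\end{equation*}
The term $y=u_{k-1}$ alone tends to $1$, so $u_{k+1}\not\sim v_{k-1}$. Interchanging $u$ and $v$, we get $v_{k+1}\not\sim u_{k-1}$. This is (d). Since row $v_k$ is concentrated on $\{v_{k-1},v_{k+1}\}$, \eqref{eq:mass} now forces $v_{k+1}\sim u_{k+1}$.

In both cases, $v_{k+1}$ is regular by Lemma~\ref{lma:regular}, and (b), (c), (d) hold for $k+1$. It remains to show that $v_{k+1}\neq n$. If $k$ is even, this follows from parity: $W(y,z)>0$ implies $z\equiv y+n\pmod 2$, so $v_{k+1}=t_{k+1}\equiv n+1\pmod2$. If $k$ is odd, use \eqref{eq:min} to choose $x\in\D$ with $P_n(x)\to0$. Linearizing $P_nP_{s_j}$ gives $P_{s_{j-1}}(x)+P_{s_{j+1}}(x)\to0$ for $1\leq j\leq k$. Since $P_{s_0}=1$, we get $|P_{s_{k+1}}(x)|\to1$, so $v_{k+1}=s_{k+1}\neq n$.

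\emph{Step 3: estimates along one chain.} Let $u$ be either chain. For $1\leq k\leq60$, write
\begin{equation*}
G(u_k,u_{k+1})=\tfrac12+f_k,\qquad G(u_{k+1},u_k)=\tfrac12+b_k.
\end{equation*}
Then $f_k,b_k\to0$. By Lemma~\ref{lma:matching}, the numbers
\begin{equation*}
(\xi_k,\eta_k):=\begin{cases}(f_k,b_k),&\phi(u_k)=u_{k+1},\\(-b_k,-f_k),&\text{otherwise}\end{cases}
\end{equation*}
are strictly positive. For $2\leq k\leq60$, let
\begin{equation}\label{eq:leak}
r_k:=\sum_{z\neq u_{k\pm1}}G(u_k,z)=-f_k-b_{k-1}.
\end{equation}
By \eqref{eq:return}, $\sum_zG(u_k,z)(2G(z,u_k)-1)>0$. Since $G(z,u_k)\leq W(u_k,z)\leq h(u_k)r_k$ for $z\neq u_{k\pm1}$, it follows that
\begin{equation}\label{eq:bias}
(1+2f_k)b_k+(1+2b_{k-1})f_{k-1}\geq(1-2h(u_k)r_k)r_k.
\end{equation}
The three factors in parentheses tend to $1$. We claim that
\begin{equation*}
\xi_k+r_k\leq(1+o(1))\xi_{k-1},\qquad\eta_{k-1}+r_k\leq(1+o(1))\eta_k.
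\end{equation*}
If $\phi(u_k)=u_{k+1}$, the first inequality comes from \eqref{eq:leak} and the second from \eqref{eq:bias}. If $\phi(u_k)=u_{k-1}$, the first comes from \eqref{eq:bias} and the second from \eqref{eq:leak}.

Let $X_k$, $Y_k$ and $R_k$ be the sums of $\xi_k$, $\eta_k$ and $r_k$ over the two chains. With a suitable $\theta\geq1$, $\theta\to1$, we have shown that
\begin{equation}\label{eq:monotone}
X_k+R_k\leq\theta X_{k-1},\qquad Y_{k-1}+R_k\leq\theta Y_k\qquad(2\leq k\leq60).
\end{equation}

\emph{Step 4: comparison of the chains.} The symmetric matrix $M:=P_n(J)$ commutes with $J$ and has the entries
\begin{equation*}
M(y,z)=\sqrt{G(y,z)G(z,y)}=\sqrt{h(y)/h(z)}\,G(y,z).
\end{equation*}
In particular, we may assume $M(y,z)\leq2G(y,z)$ for all $z$ if $y$ belongs to a chain. Let $2\leq k\leq59$, and put $A:=M(s_k,s_{k+1})$, $B:=M(t_k,t_{k+1})$ and $\gamma_j:=J(s_j,t_j)$. By Lemma~\ref{lma:regular}, $\gamma_k,\gamma_{k+1}\to1/2$. Let $y$ be the neighbor of $s_k$ other than $t_k$, and let $z$ be the neighbor of $t_{k+1}$ other than $s_{k+1}$. The entry $(s_k,t_{k+1})$ of $JM=MJ$ reads
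\begin{equation*}
\gamma_kB+J(s_k,y)M(y,t_{k+1})=\gamma_{k+1}A+M(s_k,z)J(z,t_{k+1}).
\end{equation*}
By (d), $y\notin\{t_k,t_{k+2}\}$ and $z\notin\{s_{k-1},s_{k+1}\}$. Marking the chain by a superscript, we obtain the first of the inequalities
\begin{equation*}
|\gamma_kB-\gamma_{k+1}A|\leq2(r_k^s+r_{k+1}^t),\qquad|\gamma_kA-\gamma_{k+1}B|\leq2(r_k^t+r_{k+1}^s);
\end{equation*}
the second follows by interchanging $s$ and $t$. Hence $(\gamma_k+\gamma_{k+1})|A-B|\leq2(R_k+R_{k+1})$.

In each chain, $f_k$ and $b_k$ have the same sign, so
\begin{equation*}
\sqrt{(\tfrac12+f_k)(\tfrac12+b_k)}-\tfrac12=(\tfrac12+o(1))(f_k+b_k).
\end{equation*}
By (c), this sign is different for the two chains. Thus $|A-B|=(\frac12+o(1))(X_k+Y_k)$, and eventually
\begin{equation}\label{eq:compare}
X_k+Y_k\leq5(R_k+R_{k+1})\qquad(2\leq k\leq59).
\end{equation}

\emph{Step 5: the contradiction.} Iteration of \eqref{eq:monotone} yields
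\begin{equation*}
\sum_{k=3}^{60}R_k\leq\theta^{58}X_2,\qquad R_2+R_3\leq\theta^2Y_3,\qquad Y_3\leq\theta^{56}Y_k\quad(3\leq k\leq59).
\end{equation*}
Combining this with \eqref{eq:compare}, we get
\begin{equation*}
57\,\theta^{-56}Y_3\leq\sum_{k=3}^{59}Y_k\leq10\,\theta^{58}X_2\leq50\,\theta^{58}(R_2+R_3)\leq50\,\theta^{60}Y_3.
\end{equation*}
This is impossible, because $Y_3>0$ and $\theta\to1$.
\end{proof}

\begin{corollary}
Let $|\D|>2-\delta$. Then $h(n)\geq2$ holds for all $n\in\N$ if and only if $c_1\leq1/2$. In particular, it holds if $0\in\D$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:threshold} with $h(1)=1/c_1$ and Corollary~\ref{cor:local} (i).
\end{proof}

\section{Examples with $h(n)<2$ for prescribed $n$ and properties of their dual spaces}\label{sec:examples}

In view of Theorem~\ref{thm:positive} and Theorem~\ref{thm:threshold}, one might expect that $h(n)\geq2$ holds from some index on which depends only on $|\D|$. The following examples disprove this.

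\begin{theorem}\label{thm:examples}
Let $n\in\N$ and $\eta\in(0,1)$. There is a polynomial hypergroup such that $\D$ consists of exactly $n+1$ disjoint intervals and
\begin{equation*}
h(n)<\Big(\frac{1+\eta}{1-\eta}\Big)^2,\qquad|\D|>2\eta.
\end{equation*}
In particular, $\eta=3-2\sqrt2$ gives $h(n)<2$ and $|\D|>1/3$.
\end{theorem}

\begin{proof}
Let $q:=n+1$. Let $H$ be the Jacobi matrix on $\Z$ with zero diagonal, $H(j-1,j)=\eta/2$ if $q$ divides $j$, and $H(j-1,j)=1/2$ otherwise. Let $(Q_j(x))_{j\in\Z}$ solve $HQ=xQ$ with $Q_{-1}=0$ and $Q_0=1$. Then $(Q_j)_{j\geq0}$ are the orthonormal polynomials of the restriction $H_+$ of $H$ to $\N_0$; let $\nu$ be their orthogonalization measure. We have $Q_j=U_j$ and $Q_{j-q}=-\eta U_{n-1-j}$ for $0\leq j\leq n$, and $Q_q=U_{n+1}/\eta$. The trace of the transfer matrix over one period is
\begin{equation*}
\Delta=U_{n+1}/\eta-\eta U_{n-1}.
\end{equation*}
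We use the following standard facts on periodic Jacobi matrices \cite{DKS10}, \cite[Chapter 5]{Si11}. One has $\Delta(H)=S^q+S^{-q}$, where $S$ is the shift. The support of $\nu$ consists of $\Sigma:=\{x\in\R:|\Delta(x)|\leq2\}$ and of those zeros of $Q_{q-1}$ at which $|Q_q|<1$. The first fact implies $Q_{j+q}+Q_{j-q}=\Delta Q_j$, and therefore
\begin{equation}\label{eq:periodic}
Q_{kq+j}=U_k(\Delta/2)U_j+\eta U_{k-1}(\Delta/2)U_{n-1-j}\qquad(k\in\N_0,\ 0\leq j\leq n).
\end{equation}

\emph{Nonnegative linearization.} Let $H_0\leq H$ be the matrix obtained for $\eta=0$. It is a direct sum of copies of a block $K$ on $\{0,\ldots,n\}$. The vector $U_l(K)e_0$ equals $e_l$ for $l\leq n$, $0$ for $l=q$, and $-e_{2q-l}$ for $q<l\leq2n$. For $i,j\leq n$,
\begin{equation*}
U_j(K)e_i=(U_jU_i)(K)e_0=\sum_lU_l(K)e_0,
\end{equation*}
where $l$ runs through $|i-j|,|i-j|+2,\ldots,i+j$. With each $l>q$, this range also contains $2q-l$, so the negative terms cancel. Thus $U_j(H_0)\geq0$ for $j\leq n$. The resolvent identity for the generating function $(1-2xt+t^2)^{-1}$ gives
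\begin{equation*}
U_j(H)=U_j(H_0)+2\sum_{i=0}^{j-1}U_i(H)(H-H_0)U_{j-1-i}(H_0),
\end{equation*}
so $U_j(H)\geq0$ for $j\leq n$ by induction. Moreover, $U_k(\Delta(H)/2)=\sum_{i=0}^kS^{(k-2i)q}\geq0$. By \eqref{eq:periodic}, $Q_m(H)\geq0$ for all $m\in\N_0$. If $0\leq m\leq k\leq l$, a path of at most $m$ steps from $k$ cannot leave $\N_0$. Hence
\begin{equation*}
\int Q_mQ_kQ_l\dd\nu=Q_m(H_+)(k,l)=Q_m(H)(k,l)\geq0.
\end{equation*}

\emph{The support.} At the zeros $\cos(j\pi/q)$, $1\leq j\leq n$, of $Q_{q-1}=U_n$, we have $|Q_q|=1/\eta>1$ and $\Delta=(-1)^j(\eta+1/\eta)$. So $\supp\nu=\Sigma$. Since $\Delta(1)>2$ and $\Delta$ has degree and parity $n+1$, the set $\Sigma$ consists of $n+1$ disjoint intervals in $(-1,1)$. With $x=\cos\theta$, $A:=(n+2)\theta/2$ and $B:=n\theta/2$, we have
\begin{equation}\label{eq:factor}
\eta\sin\theta\,(\Delta(x)\mp2)=2(\sin A\pm\eta\sin B)(\cos A\mp\eta\cos B).
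\end{equation}
Hence $\Sigma$ is the disjoint union of $\{|\sin A/\sin B|\leq\eta\}$ and $\{|\cos A/\cos B|\leq\eta\}$. Each quotient has the form $N(x)/D(x)$, where $D,N$ are consecutive Chebyshev polynomials of one of the four kinds. Their zeros interlace, and the ratio of the leading coefficients of $N$ and $D$ is $2$. So $\{|N/D|\leq\eta\}$ is a union of intervals whose right and left endpoints are the zeros of $N-\eta D$ and $N+\eta D$, respectively. By Vieta's formula, its length is $\eta$. Thus $|\Sigma|=2\eta$.

\emph{The hypergroup.} Let $\gamma:=\max\Sigma<1$. Rescaling as in \cite[Section 3]{KS25}, we put $P_m(x):=Q_m(\gamma x)/Q_m(\gamma)$. Since $Q_m(\gamma)>0$, these polynomials induce a hypergroup, and $h(m)=Q_m^2(\gamma)$. By \eqref{eq:periodic} and $\Delta(\gamma)=2$, $h$ grows at most quadratically. So $\D=\supp\mu=\Sigma/\gamma$, and $|\D|>2\eta$. Finally, \eqref{eq:factor} shows that at $x=\gamma$ we have $\cos A=\eta\cos B$ with $0<B<A<\pi/2$. Therefore
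\begin{equation*}
\sqrt{h(n)}=U_n(\gamma)=\frac{\sin(A+B)}{\sin(A-B)}=\frac{\sin A+\eta\sin B}{\sin A-\eta\sin B}<\frac{1+\eta}{1-\eta}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Theorem~\ref{thm:examples} also shows that the number of components in Corollary~\ref{cor:local} (ii) is optimal for every $n$. Furthermore, the threshold $2-\delta$ in Theorem~\ref{thm:threshold} cannot be lowered to $1/3$, even if finitely many indices $n$ are left out.
\end{remark}

\section{Open problems}\label{sec:open}

Our results leave the following questions unanswered.
\begin{enumerate}[(i)]
\item What is the largest admissible $\delta$ in Theorem~\ref{thm:threshold}?
\item For $|\D|>0$, can the \emph{number} of indices with $h(n)<2$ be bounded in terms of $|\D|$? By Theorem~\ref{thm:examples}, their size cannot.
\item Does Theorem~\ref{thm:positive} remain true if $\D$ is only assumed to have Hausdorff dimension $1$?
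\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lma:stable}}

We pass to the unit circle by the transformation of Delsarte and Genin \cite{DG86}. Let $\beta_k:=c_k-a_k\in(-1,1)$, and define Szeg\H{o} polynomials by $\varphi_0=1$ and
\begin{equation*}
\sqrt{1-\beta_k^2}\,\varphi_k(z)=z\varphi_{k-1}(z)-\beta_k\varphi_{k-1}^*(z),\qquad\varphi_k^*(z):=z^k\varphi_k(1/z).
\end{equation*}
The zeros of $\varphi_m$ lie in the open unit disc, and $\mathrm{d}\nu:=|\varphi_m|^{-2}\dd\sigma$ is a probability measure for which $\varphi_0,\ldots,\varphi_m$ are orthonormal \cite[Section 1.7]{Si05}. In particular, the moments $\nu_j:=\int z^{-j}\dd\nu$ satisfy
\begin{equation}\label{eq:moments}
\nu_1=\beta_1,\qquad\nu_2=\beta_1^2+\beta_2(1-\beta_1^2)\quad(\text{the latter if }m\geq2).
\end{equation}
The function $b(z):=z\varphi_m(z)/\varphi_m^*(z)=b_1z+b_2z^2+\ldots$ is a finite Blaschke product with $b_1=-\beta_m$.

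Let $z=e^{2i\theta}$ with $\theta\in(0,\pi)$, and put $E_k:=w_k^{-1/2}e^{-ik\theta}\varphi_k(z)$. With $F:=e^{i\theta}E_{k-1}$, the recursion becomes $E_k=\operatorname{Re}F+i(c_k/a_k)\operatorname{Im}F$. Induction and \eqref{eq:rec} give $\operatorname{Re}E_k=P_k(\cos\theta)$ and $\operatorname{Re}(e^{i\theta}E_k)=P_{k+1}(\cos\theta)$. The quotient of $e^{i\theta}E_m$ and its complex conjugate is $b(z)$, so
\begin{equation*}
P_{m+1}^2(\cos\theta)=\frac{|\varphi_m(z)|^2}{w_m}\cdot\frac{|1+b(z)|^2}4.
\end{equation*}
The map $\cos\theta\mapsto z$ carries $\omega$ to $\sigma$. Hence the function
\begin{equation*}
\Psi:=w_m|\varphi_m|^{-2}-|1+b|^2/4
\end{equation*}
is nonnegative on a set of $\sigma$-measure at least $\omega(\D)$. It is at least $-1$ everywhere.

Fix a trigonometric polynomial $K\geq0$ with $\int K\dd\sigma=1$, and let $L(\zeta):=K(\zeta)|1+\zeta|^2/4=\sum_lL_l\zeta^l$. On the circle, $b|\varphi_m|^{-2}=z^{m+1}/(\varphi_m^*)^2$. By Cauchy's theorem, $\int z^jb^l\dd\nu=0$ for $l\geq1$ and $j\geq-m$. Consequently,
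\begin{equation*}
\int z^{-j}K(b)\dd\nu=\nu_j\qquad(0\leq j\leq m).
\end{equation*}
Furthermore, $I_j:=\int z^{-j}L(b)\dd\sigma$ satisfies $I_0=L_0$, $I_1=L_1b_1$ and $I_2=L_1b_2+L_2b_1^2$. For $j\in\{1,2\}$ with $j\leq m$, we obtain
\begin{equation}\label{eq:variation}
|w_m\nu_j-I_j|\leq\int K(b)|\Psi|\dd\sigma\leq w_m-L_0+2(1-\omega(\D))\max K.
\end{equation}

It suffices to prove the lemma along subsequences on which the bounded quantities $w_m,\nu_1,\nu_2,b_1,b_2$ converge. Let $w\leq1$ be the limit of $w_m$, and mark the other limits by a prime. In \eqref{eq:variation}, we first pass to the limit along the sequence. Then we let $K$ run through the Fej\'er kernels centered at $e^{i\tau}$, so that $L_l\to\cos^2(\tau/2)e^{-il\tau}$. For $j=1$ this gives
\begin{equation*}
|w\nu_1'-\cos^2(\tau/2)e^{-i\tau}b_1'|\leq w-\cos^2(\tau/2)\qquad(\tau\in\R).
\end{equation*}
The choice $\tau=0$ shows $w=1$. The right-hand side is then $O(\tau^2)$, which forces $b_1'=\nu_1'=0$. Thus $w_m\to1$, $\beta_m\to0$ and $\beta_1\to0$. If $m\geq2$, then $j=2$ and $b_1'=0$ give
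\begin{equation*}
|\nu_2'-\cos^2(\tau/2)e^{-i\tau}b_2'|\leq\sin^2(\tau/2)\qquad(\tau\in\R).
\end{equation*}
As before, $\nu_2'=0$, and $\beta_2\to0$ by \eqref{eq:moments}. Since $c_k=(1+\beta_k)/2$, the lemma is proved.\qed

\end{document}
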